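# A syndrome proof of the ternary construction of codes for the Z-channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassl, Shor, Smith, Smolin and Zeng showed that the substitution 0 → {00, 11}, 1 → 01, 2 → 10 turns every single-error-correcting code for a certain ternary channel into a binary code correcting one asymmetric error. The known proofs split into cases by Hamming distance and check a table of ten pairs of words, with a second check for odd lengths. We give a one-paragraph proof for all lengths, with no distance estimates and no table. The substitution takes the preimage under an integer matrix with distinct nonzero columns, and the outer decoder reveals the column in error. The same argument proves the authors' nonbinary theorem. We also prove the converse of the binary theorem.

## 1. The theorem

An error on the binary asymmetric channel $\mathcal Z$ is a transition $1\to0$. An error on the ternary channel $\mathcal T$ is one of the transitions
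$$0\to1,\qquad 1\to0,\qquad 0\to2,\qquad 2\to0 .$$
The channel $\mathcal Z^k\times\mathcal T^m$ carries words of $k$ bits followed by $m$ trits. An error on it is one of these transitions in one coordinate.

A code *corrects one error* if no word can be obtained from two different codewords by at most one error each. Equivalently, the received word determines the transmitted codeword whenever at most one error occurs. A code correcting one asymmetric error is called a *1-code*.

Given an *outer code* $C'\subseteq\{0,1\}^k\times\{0,1,2\}^m$, let $\mathfrak S(C')$ be the set of binary words obtained from words of $C'$ by keeping the bits and replacing the trits, in all possible ways, by the rule
$$0\mapsto 00\text{ or }11,\qquad 1\mapsto01,\qquad 2\mapsto10 .$$

**Theorem 1** ([1], [2]). *Let $k,m\ge0$. If $C'$ corrects one error on $\mathcal Z^k\times\mathcal T^m$, then $\mathfrak S(C')$ is a 1-code of length $k+2m$.*

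The case $k=0$ is the main theorem of Grassl, Shor, Smith, Smolin and Zeng [1, Theorem II.6]. The case $k=1$ is their Theorem II.9, and the general case is their Corollary II.11. The outer code need not be linear or have Hamming distance three. Throughout, theorem numbers and descriptions of earlier proofs refer to the arXiv versions.

## 2. Previous proofs and what is new

**Previous proofs.** Theorem 1 is proved in [1] and in the earlier paper of Shor, Smith, Smolin and Zeng [2]. I know of no other published proof. Both papers use the criterion that a code of minimum asymmetric distance at least two is a 1-code. For $k=0$ they verify it according to the Hamming distance between two outer words:

1. Equal outer words are handled by the distance between 00 and 11. This is explicit in [2] and implicit in [1].
2. Outer words at distance at least three are handled by comparing Hamming distance with asymmetric distance.
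3. For the remaining words, the ten admissible pairs of ternary words of length two are listed, and their binary images are checked.

The case $k=1$ takes a further enumeration, and general $k$ is stated as a corollary. The nonbinary theorem [1, Theorem V.1] is stated by analogy, without a separate proof.

The closest argument to ours is due to Grassl, Kong, Wei, Yin and Zeng [3, Section VI-A]. It treats the nonbinary construction with $q=3$, even length, and a linear outer code of Hamming distance three. They note that each inner code corrects one asymmetric error, and that one channel error induces one outer error, which the outer code corrects. This is the usual two-stage reasoning for concatenated codes. The idea of an induced channel is also how [1] arrives at $\mathcal T$, and we use it too.

**What is new.** The contribution is the proof in Section 3. It treats the construction as a preimage under a map that is linear over the integers. The outer decoder then returns a syndrome that identifies the error. This removes the case analysis of [1, 2]. Unlike the two-stage reasoning, it needs no check that the inner codes correct errors and no inner decoding step. Section 4 applies the same proof to nonbinary alphabets. Section 5 proves a converse that is not stated as a result in [1].

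The ingredients are classical. Locating an error by means of distinct nonzero columns is Hamming's syndrome argument, used for asymmetric errors by Varshamov and Tenengol'ts [4] and by Constantin and Rao [5]. Homomorphisms that are injective on an error set are standard in the theory of lattice tilings; see [6], which credits the method to Stein. The alphabet $\{-1,0,1\}$ was used for this ternary channel by Tolhuizen [7]. No result from these papers is needed below.

## 3. The proof

Write the trit 2 as $-1$. An error on $\mathcal T$ is then exactly a change by $\pm1$ within $\{-1,0,1\}$, and a trit $t$ is replaced by exactly those pairs of bits $ab$ with $b-a=t$. Thus $\mathfrak S(C')$ is the set of binary words $x$ with $Dx\in C'$, where $D:\mathbb Z^{k+2m}\to\mathbb Z^{k+m}$ is the linear map
$$
D(u_1,\dots,u_k,\ a_1,b_1,\dots,a_m,b_m)=(u_1,\dots,u_k,\ b_1-a_1,\dots,b_m-a_m).
$$
In terms of the unit vectors $f_i$ of $\mathbb Z^{k+m}$, the columns of $D$ are
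$$
f_1,\dots,f_k,\quad -f_{k+1},\,f_{k+1},\ \dots,\ -f_{k+m},\,f_{k+m}. \tag{1}
$$

**Proof of Theorem 1.** Suppose $x\in\mathfrak S(C')$ is sent and the binary word $y=x-e$ is received, where $e$ is zero or a unit vector. By (1), the word $Dy=Dx-De$ arises from $Dx\in C'$ by at most one error on $\mathcal Z^k\times\mathcal T^m$. Since $C'$ corrects one error, $y$ determines $Dx$, and hence $De=Dx-Dy$. The columns (1) are distinct and nonzero, so $De$ determines $e$. Therefore $y$ determines $x=y+e$. ∎

The proof is also a decoder. It makes one call to a decoder for $C'$ and otherwise runs in linear time.

**Example.** Take $C'=\{000,111,122,212,221\}$, from [1, Example II.4], and suppose $y=01\,00\,10$ is received. Then $Dy=(1,0,-1)$, which the outer code decodes to $(1,-1,-1)$, that is, to 122. The difference is $-f_2$, the third column of $D$. So the third bit was lost, and $x=01\,10\,10$.

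**Remark (the distance formulation).** The conclusion is often expressed through the asymmetric distance
$$\Delta(x,x')=\max\{N(x,x'),N(x',x)\},\qquad N(x,x')=\sum_i\max\{x'_i-x_i,0\}.$$
The coordinatewise minimum of $x$ and $x'$ is the largest word below both. It is reached from $x$ by $N(x',x)$ errors and from $x'$ by $N(x,x')$ errors. So a code is a 1-code exactly when $\Delta\ge2$ for all pairs of distinct codewords. The earlier proofs rely on this equivalence, while ours works directly from the definition of a 1-code.

## 4. The nonbinary theorem

Let $q\ge3$, and identify $\{0,\dots,q-1\}$ with $\mathbb Z_q$. An asymmetric error lowers one nonzero symbol by 1. An error *with wrap-around* may also take $0$ to $q-1$. An error on the outer channel $\mathcal R_q$ adds $\pm1$ modulo $q$ to one symbol.

The construction in [1, Section V] replaces an outer symbol $t$ by any pair $(a,a+t)$ with $a\in\mathbb Z_q$. For odd length it leaves the first outer symbol unchanged. It is therefore the preimage under the same map $D$, read modulo $q$, with $k=0$ or $k=1$.

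**Theorem 2.** *Let $q\ge3$ and $k,m\ge0$, and let $C'\subseteq\mathbb Z_q^{k+m}$ correct one error on $\mathcal R_q$. Then*
$$C=\{x\in\mathbb Z_q^{k+2m}: Dx\in C'\}$$
*corrects one asymmetric error, even with wrap-around. It has $q^m|C'|$ words. If $C'$ is linear over $\mathbb Z_q$, then so is $C$, and $C\cong C'\times\mathbb Z_q^m$.*

**Proof.** Let $y=x-e$ with $x\in C$ and $e$ zero or a unit vector. By (1), $Dy$ arises from $Dx$ by at most one error on $\mathcal R_q$, so $y$ determines $Dx$ and hence $De$. Since $q\ge3$, the columns (1) remain distinct and nonzero modulo $q$. So $y$ determines $e$ and $x$.

The map $x\mapsto(Dx,a_1,\dots,a_m)$ is a linear bijection of $\mathbb Z_q^{k+2m}$ that takes $C$ onto $C'\times\mathbb Z_q^m$. This gives the remaining claims. ∎

Taking $k=0$ and $k=1$ gives Theorem V.1, Corollary V.2 and Proposition VI.5 of [1].

In particular, we recover the observation of [1] that nonbinary linear codes can do better against asymmetric errors than against symmetric ones. Let $q$ be an odd prime, let $r\ge2$, and let $C'$ be the Hamming code of length $m=(q^r-1)/(q-1)$ and dimension $m-r$. Theorem 2 gives a linear 1-code of length $2m$ with $q^{2m-r}$ words. By the sphere-packing bound, the size of a code of that length correcting one symmetric error is at most
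$$\frac{q^{2m}}{1+2m(q-1)}=\frac{q^{2m}}{2q^r-1}<q^{2m-r}.$$

## 5. The converse of Theorem 1

The hypothesis of Theorem 1 cannot be weakened.

**Theorem 3.** *If $\mathfrak S(C')$ is a 1-code, then $C'$ corrects one error on $\mathcal Z^k\times\mathcal T^m$.*

**Proof.** We use the notation of Section 3. Suppose that $c,c'\in C'$ can both be received as $z$ with at most one error. Each of $c-z$ and $c'-z$ is zero or one of the columns (1). So $c=z+De$ and $c'=z+De'$, where each of $e,e'$ is zero or a unit vector.

Let $y$ be the binary word with $Dy=z$ that uses the pair 00 for every trit 0. If $y+e$ were not binary, it would contain an unpaired entry 2 or one of the pairs 20 and 02, because $y$ has no pair 11. Then $c=D(y+e)$ would have an entry $\pm2$, which is impossible. So $y+e$ lies in $\mathfrak S(C')$, and likewise so does $y+e'$.

Both codewords can be received as $y$ with at most one error, so they are equal. Applying $D$ gives $c=c'$. ∎
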